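# Ideal triangulations by deleting a forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of McLeay and Parlier that every surface of infinite type has an ideal triangulation. Take an ordinary triangulation and remove a spanning forest of one-ended trees from the surface. This does not change the homeomorphism type, and the remaining edges become ideal arcs. Passing to a minimal subfamily removes all trivial and parallel arcs. The proof uses neither pants decompositions nor the classification of noncompact surfaces.

## 1. Statement and background

A *surface* is a connected, Hausdorff, second countable 2-manifold, without boundary unless we say otherwise. It has *infinite type* if its fundamental group is not finitely generated.

An *arc* in a surface $X$ is the image of a proper embedding $\mathbb R\to X$. An *arc system* is a family of disjoint arcs that is locally finite, meaning that each compact set meets only finitely many of them. Its *regions* are the components of the complement of the arcs. Each arc $a$ of a system has a neighbourhood $a\times(-1,1)$ that misses the other arcs. The two open halves of this neighbourhood are the *sides* of $a$. The sides of a region are the sides of arcs that lie in it.

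Call an arc system **good** if every region is an open disc with at most three sides. This is the definition of an ideal triangulation in [MP, Definition 2.3], with local finiteness made explicit.

An arc $a$ is *trivial* if some region of $\{a\}$ is a disc. Disjoint arcs $a,b$ are *parallel* if some region of $\{a,b\}$ is a disc with exactly two sides, one from each arc.

**Theorem 1.** *Let $X$ be a noncompact surface, orientable or not, whose fundamental group is neither trivial nor cyclic. Then $X$ has an arc system in which every region is an open disc with exactly three sides, no arc is trivial, and no two arcs are parallel. In particular, every surface of infinite type has an ideal triangulation.*

### Previous proofs

The theorem for orientable surfaces of infinite type is due to McLeay and Parlier [MP, Theorem 1.1]. They obtain a pants decomposition from Richards' classification [Ri] and cut the surface down to genus zero. A possibly infinite iteration then cuts it into flute surfaces. They identify each flute with a perforated Farey tessellation, and finish with separate triangulations around the punctures and the cutting curves.

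A second proof follows from a result of Biringer, Chandran, Cremaschi, Tao, Vlamis, Wang and Whitfield [B+, Proposition 1.1]. Every noncompact orientable surface covers the thrice-punctured sphere, so one can pull back an ideal triangulation. Their covering is a composite passing through the blooming Cantor tree and Loch Ness monster surfaces, and it too relies on the classification. In related earlier work, Bavard and Walker [BW, §3] use a pants model to construct a hyperbolic structure with a fundamental polygon that has no finite vertices.

### What is new

The contribution is the proof in Section 2. It starts from an arbitrary ordinary triangulation, which is also where the proof of the classification starts, and reaches the ideal triangulation directly. It needs no space of ends, pants decomposition, model surface, orientation or distinction between topological types.

Section 2 is the whole proof of Theorem 1. The later sections are supplements. Section 3 obtains the other two theorems of [MP] by the same method. Section 4 checks two stronger forms of the conclusion.

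The ingredients are classical. Deleting the forest is a noncompact analogue of contracting a spanning tree to obtain a one-vertex cell structure. It is also close in spirit to Whitehead's construction of a spine for an open manifold [W, Lemma 2.1]; see Putman's exposition [P]. The forest in Step 1 is a standard construction, used for example in a dual graph in [HM].

### Tools

Besides Zorn's lemma and van Kampen's theorem, Section 2 uses the following textbook facts.

* Every surface, with or without boundary, has a locally finite simplicial triangulation (Radó [Ra]; see [AS, Chapter I]).
* A noncompact simply connected surface is an open disc [AS, Chapter I].
* An infinite, connected, locally finite graph contains a *ray*, that is, a one-way infinite simple path (König's lemma).
* A subgraph $T$ of a triangulation has a closed regular neighbourhood $N$, made of a small disc about each vertex and a thin band along each edge. The set $N\setminus T$ is a collar $\partial N\times[0,1)$. If $T$ is a finite tree, then $N$ is a closed disc. (See [RS, Chapter 3].)

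Sections 3 and 4 also use the Jordan–Schoenflies theorem.

## 2. Proof of Theorem 1

### Step 1. Choose a forest

Triangulate $X$. The 1-skeleton $G$ is infinite, connected and locally finite. Choose a maximal family of pairwise disjoint rays in $G$.

Delete the vertices of these rays from $G$. By König's lemma and maximality, each component $C$ of the remaining graph is finite. Since $G$ is connected and infinite, some edge joins $C$ to one of the rays. For each $C$, add to the rays one such edge and a spanning tree of $C$.

The resulting forest $F$ contains every vertex of $G$. Each of its components is a ray with a finite tree attached at each vertex.

### Step 2. Delete the forest

*We claim that $X\setminus F$ is homeomorphic to $X$.*

Take a regular neighbourhood of $F$. Let $N$ be one of its components, and let $T$ be the component of $F$ inside it. Cut $N$ across the band of each edge of the ray of $T$. The pieces are thickened finite trees, hence closed discs $D_0,D_1,\dots$, and each is glued to the next along a boundary interval. So $N$ is homeomorphic to $[0,1]\times[0,\infty)$, which is a closed half-plane. Therefore

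$$N\setminus T\;\cong\;\partial N\times[0,1)\;\cong\;N,$$

by homeomorphisms that are the identity on $\partial N$. The sets $N$ are closed, disjoint and locally finite. Extending by the identity outside them gives a homeomorphism $h\colon X\setminus F\to X$, as claimed.

Now consider the open edges of $G$ that are not in $F$. Their endpoints have been deleted, so they form an arc system in $X\setminus F$. Its regions are exactly the open triangles of the triangulation, and each has at most three sides. Its image under $h$ is therefore a good system $A_0$ in $X$.

This already proves [MP, Theorem 1.1] with the definition given there. It remains to remove trivial and parallel arcs.

### Step 3. Take a minimal good subsystem

**Lemma A.** *The intersection $A_\infty$ of a nonempty chain $(A_i)$ of good subsystems of $A_0$ is good.*

*Proof.* A compact set meets only finitely many arcs of $A_0$. So if it misses the arcs of $A_\infty$, it misses the arcs of some $A_i$.

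Let $R$ be a region of $A_\infty$. A loop in $R$ then lies in a region of some $A_i$, which is a disc contained in $R$. Hence $R$ is simply connected, and so is a disc. If $R$ had four sides, we could join them by three paths in $R$. These paths would miss the arcs of some $A_i$, giving a region of $A_i$ with at least four sides. ∎

**Lemma B.** *Let $A$ be good. Let $D$ be a disc cut out by a trivial arc $a\in A$, or by a parallel pair $a,b\in A$. Deleting $a$ and all arcs inside $D$ from $A$ leaves a good system.*

*Proof.* Only one side of $a$ lies in $D$. For a parallel pair this holds by definition. For a trivial arc, if both sides lay in $D$, then $X=D\cup a$ would have fundamental group $\mathbb Z$.

So the other side of $a$ lies in a region $P$ of $A$ that is disjoint from $D$. After the deletion, the only new region is $P\cup a\cup D$. It is simply connected by van Kampen's theorem, and it has at most $(3-1)+(2-1)=3$ sides. ∎

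By Lemma A and Zorn's lemma, $A_0$ has a minimal good subsystem $A$. By Lemma B, $A$ has no trivial or parallel arcs. A region with one or two sides would exhibit such arcs, and a region with no sides would make $X$ a disc. So every region of $A$ has exactly three sides. This proves Theorem 1. ∎

## 3. Prescribed arcs and boundary

The same three steps give the completion theorem [MP, Theorem 1.2], in the following form.

**Theorem 2.** *Let $X$ be as in Theorem 1, and let $\mu$ be a family of disjoint arcs, none trivial and no two parallel. Then $\mu$ is contained in a system as in Theorem 1 if and only if $\mu$ is locally finite.*

In [MP] the finiteness condition is phrased using simple closed curves. A family of disjoint arcs is locally finite exactly when each simple closed curve meets only finitely many of them. Indeed, if it is not locally finite, there is a convergent sequence of points on distinct arcs. In a chart, a subsequence has a strictly monotone coordinate. It therefore lies on the graph of a continuous function on a compact interval, and this graph closes up to a simple closed curve. The converse holds because curves are compact.

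*Proof of Theorem 2.* Necessity is clear. Suppose that $\mu$ is locally finite.

*Step 1.* Choose the triangulation to contain $\mu$ in its 1-skeleton. To do so, cut along $\mu$, triangulate the bordered pieces, subdivide so that the two copies of each arc have the same vertices, and reglue. Subdivide further if needed to make the result simplicial.

Remove one open edge $e_\ell$ from each $\ell\in\mu$. This leaves two rays in $\ell$. Choose the maximal family of rays to include all of these. Then no $e_\ell$ belongs to $F$.

*Step 2.* Let $r$ be one of the two rays of $\ell$, let $T$ be its tree, and let $N$ be the neighbourhood of $T$. Put $s=e_\ell\cap N$. Both $h(s)$ and $s\cup r$ are properly embedded half-lines in the half-plane $N$, and they meet $\partial N$ only at their common initial point.

Apply Schoenflies' theorem in the closed disc $N\cup\{\infty\}$. It gives a homeomorphism of $N$ that fixes $\partial N$ and carries $h(s)$ to $s\cup r$. Each tree contains at most one such ray, so we may compose $h$ with all these homeomorphisms. Then $h(e_\ell)=\ell$ for every $\ell$, and so $\mu\subset A_0$.

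*Step 3.* By Lemma A, we can choose $A$ minimal among the good subsystems of $A_0$ that contain $\mu$. We must show that $A$ has no trivial or parallel arcs.

An arc $c$ inside a disc region with $k$ sides cuts it into two discs with $k+2$ sides in total. Hence $c$ is trivial if $k=1$. If $k=2$, then $c$ is either trivial or parallel to both bounding arcs.

Suppose $a\in A$ is trivial, with disc $D$. Then $D$ has one side, so $a$ and all arcs in $D$ are trivial and do not belong to $\mu$. Lemma B contradicts minimality.

Suppose $a,b\in A$ are parallel, with disc $D$. If some $c\in\mu$ lies in $D$, replace $b$ by $c$, and replace $D$ by its part between $a$ and $c$. Every arc of $A$ in this smaller disc is parallel to $c$, so is not in $\mu$. We may thus assume that $D$ contains no arc of $\mu$. At least one of $a,b$ is not in $\mu$, say $a$. Lemma B again contradicts minimality. ∎

We also recover the bordered version [MP, Theorem 3.3]. A *one-holed monogon* is an annular region bounded by one boundary circle of the surface and one side of an arc.

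**Corollary 3.** *Let $X$ be a surface of infinite type whose boundary components are circles. Then $X$ has an arc system whose regions are discs with three sides or one-holed monogons.*

*Proof.* Triangulate $X$ and cone off each boundary circle, obtaining a noncompact surface $\widehat X$. Up to homeomorphism, $X$ is recovered by making a small hole inside one triangle of each cone.

Apply Steps 1 and 2 of Section 2 to $\widehat X$, with the regular neighbourhood missing the holes. Each region contains at most one hole. It also has at least one side, since $F$ contains no cycle. In each region with a hole, draw an arc that follows one side and makes a detour around the hole, so that it passes on the far side of the hole. Then replace it by the arc that comes in along its first half, encircles the hole, and returns alongside that same half. This last arc cuts off a one-holed monogon.

These monogon arcs form an arc system $\mu$ in $X\setminus\partial X$. If one were trivial, or two were parallel, then $X$ would consist of a disc and at most two one-holed monogons, and would have finite type. So Theorem 2 extends $\mu$ to an ideal triangulation of $X\setminus\partial X$. Discard the arcs inside the monogons. ∎

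## 4. Two stronger forms of the conclusion

Some authors ask more of an ideal triangulation than [MP] does. For instance, [BN+] requires the arcs to be pairwise non-homotopic. For completeness, we check two standard consequences of the conclusion of Theorem 1. Let $A$ be a system as in that theorem.

**Each region, with its three sides attached as boundary lines, is a closed disc minus three boundary points.**

Cut this simply connected bordered surface along a tripod joining its three boundary lines. We get three simply connected surfaces, each bounded by a single line. The double of each is a plane, so each is a closed half-plane by Schoenflies' theorem. Regluing the three half-planes along the legs of the tripod gives the standard ideal triangle.

**No two arcs of $A$ are properly homotopic.**

The universal cover $\widetilde X$ is a plane, and each lift of an arc $c\in A$ cuts it into two half-planes. Each such half-plane $U$ contains infinitely many points of some fibre of $\widetilde X\to X$:

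* If $c$ separates $X$, then $U$ contains a universal cover of a component of $X\setminus c$. The fundamental group of that component is free, and is nontrivial because $c$ is not trivial.
* If $c$ does not separate $X$, take a loop crossing $c$ once and traverse it repeatedly. All crossings have the same sign. So a suitable lift enters $U$, never leaves it, and visits infinitely many points of a fibre.

Suppose distinct arcs $a,b\in A$ are properly homotopic. Lift the homotopy to a proper homotopy $H$ from $\tilde a$ to $\tilde b$. Since the original homotopy is proper, the image of $H$ meets each fibre in a finite set. So it contains none of the half-planes $U$.

Consider the lifted triangle adjacent to $\tilde a$ on the side of $\tilde b$. Its three edges cut off three disjoint half-planes. Let $U_1$ be the one bounded by $\tilde a$, let $U_2$ be the one whose closure contains $\tilde b$, and let $U_3$ be the third. Choose $x\in U_1$ and $y\in U_3$ outside the image of $H$.

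In the sphere $\widetilde X\cup\{\infty\}$, the simple loops $\tilde a\cup\{\infty\}$ and $\tilde b\cup\{\infty\}$ are homotopic in the complement of $\{x,y\}$. But the first separates $x$ from $y$ and the second does not. This is a contradiction. ∎
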